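# The Steenrod squares by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in homotopy type theory, that the Steenrod squares exist, are stable, and satisfy the Cartan formula and the Adem relations. The previous proof, due to Ljungström and Wärn, rests on a difficult Fubini theorem for unordered joins. We instead obtain the cup product of any unordered finite family as the unique fixed point of an inclusion–exclusion operator on a connected type of functions. The Fubini law for cup products follows from uniqueness. The argument uses no joins or smash products and leaves no higher coherences to check.

## 1. Introduction

We work in homotopy type theory [HoTT]. Write $K_n=K(\mathbb Z/2,n)$, write the cup product as juxtaposition, and let $\sigma:K_n\simeq_*\Omega K_{n+1}$ be the standard equivalence. We reprove the main theorem of [LW].

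**Theorem A.** *There are pointed maps $\mathrm{Sq}^n:K_m\to_*K_{m+n}$, for $m,n\ge0$, with the following properties.*

- **(I1)** $\mathrm{Sq}^0a=a$.
- **(I2)** $\mathrm{Sq}^na=0$ *for $a:K_m$ and $n>m$.*
- **(I3)** $\mathrm{Sq}^ma=a^2$ *for $a:K_m$.*
- **(C)** $\mathrm{Sq}^n(ab)=\sum_{i+j=n}\mathrm{Sq}^i(a)\,\mathrm{Sq}^j(b)$.
- **(Ω)** $\mathrm{Sq}^n=\sigma^{-1}\circ\Omega(\mathrm{Sq}^n)\circ\sigma$ *as pointed maps $K_m\to_*K_{m+n}$.*
- **(A)** *For $n<2k$,*
$$\mathrm{Sq}^n\mathrm{Sq}^k=\sum_{j=0}^{\lfloor n/2\rfloor}\binom{k-j-1}{n-2j}\mathrm{Sq}^{n+k-j}\mathrm{Sq}^j .$$

Here and below, equations assert actual paths. The word *merely* marks propositional truncation.

### Previous work

Brunerie [B] defined the squares using the cup product of a family indexed by an unordered two-element type. Wärn [W] constructed them as stable operations by delooping $a\mapsto a^2$, but did not prove (C) or (A). Theorem A is due to Ljungström and Wärn [LW]. Theirs is the only earlier proof in homotopy type theory that I know of.

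They reduce the theorem to a *Fubini law*: the product of a family indexed by $X\times Y$, for two-element types $X$ and $Y$, may be taken by rows or by columns. They derive this law from a map interchanging two unordered joins. Constructing that map is the technical core of their paper [LW, §IV]. It uses a higher inductive type with seven constructors and requires "a large number of difficult coherence problems", which are left to a Cubical Agda formalisation.

### What is new

The new contribution is Section 3. It constructs the unordered cup product over **every** finite type and characterises it by a condition with **no coherence data** (Theorem 3). The Fubini law is then a short corollary. This replaces both the construction of unordered cup products in [LW, §II] and all of [LW, §IV]. We do not reprove their statement about joins, which is no longer needed.

The operator we use is the classical deviation, or cross-effect, of Eilenberg and Mac Lane [EM]. The idea of escaping a truncation through the fixed points of a constant map comes from Kraus, Escardó, Coquand and Altenkirch [KECA, Lemma 4.1].

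Sections 4 and 5 deduce Theorem A along the lines of [B] and [LW, §III], ending with the coefficient extraction of Bullett and Macdonald [BM]. We prove these steps too, so no result of [LW] is assumed. The proof is constructive. It has not been machine-checked.

## 2. Background

We use the following standard facts.

- **(K1)** $K_n$ is an $(n-1)$-connected $n$-type with base point $0$. We have $K_0=\mathbb Z/2$, and $\sigma$ takes addition to path composition [LF, LM].
- **(K2)** Addition and the cup product on the $K_n$ satisfy the laws of a commutative graded ring in which $a+a=0$. For $\ell:=\sigma(1):\Omega K_1$ and $a:K_n$, we have $\Omega(t\mapsto ta)(\ell)=\sigma(a)$ [LM]. We need no coherences between these laws.
- **(K3)** Let $p\ge0$ and $q\ge-1$. If $A$ is pointed and $(p-1)$-connected, and $B$ is a pointed $(p+q)$-type, then $A\to_*B$ is a $q$-type [BDR, §4.1].
- **(K4)** A pointed map $K_n\to_*K_n$ is determined by its action on $\Omega^nK_n$ [BDR, §5].
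- **(K5)** Two pointed maps into $K_n$ are equal if their underlying functions are equal. This is Cavallo's lemma [L, Lemma 12]. It lets us ignore the choice of pointing path for such maps.

Transports along equalities of degrees are suppressed, which is harmless because $\mathbb N$ is a set.

An *enumeration* of a type is an equivalence with some $\{1,\dots,k\}$. A type is *finite* if it merely has an enumeration. Thus **when proving a proposition, we may assume that a given finite type is enumerated.**

A *subset* of a finite type $S$ always means a decidable subset. These form a finite type $\mathcal P(S)$, so it is decidable whether a subset is *proper*, that is, different from $S$.

## 3. Unordered cup products

We begin with unordered sums.

**Lemma 1.** *Let $I$ be finite and $N\ge0$.*

*(a) If two pointed maps $K_N^I\to_*K_N$ are merely equal as functions, then they are equal.*

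*(b) There is a pointed map $K_N^I\to_*K_N$, written $b\mapsto\sum_{i:I}b_i$, that agrees with the ordered sum for every enumeration of $I$.*

*Proof.* A finite product of $(N-1)$-connected types is $(N-1)$-connected. So $K_N^I\to_*K_N$ is a set by (K3). Equality in it is a proposition, and (a) follows from (K5).

By the ring laws and (a), the ordered sums for all enumerations define the same element of this set. The type of pointed maps that merely arise from an enumeration is therefore a proposition. It is merely inhabited, hence inhabited. ∎

Fix a finite type $S$ and degrees $n_s:\mathbb N$ for $s:S$. Put
$$N=\sum_{s:S}n_s,\qquad F=\Big(\prod_{s:S}K_{n_s}\Big)\to K_N .$$
For $a:\prod_sK_{n_s}$ and $T\subseteq S$, let $a|_T$ be the family that agrees with $a$ on $T$ and is $0$ elsewhere.

Call $f:F$ **reduced** if we are given a path $f(a|_T)=0$ for every $a$ and every proper $T\subseteq S$. No compatibility between these paths is required.

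Using Lemma 1 with $I=\mathcal P(S)$, define $\Delta:F\to F$ by
$$(\Delta f)(a)=\sum_{U\subseteq S}f(a|_U).$$
For example, in two variables, $(\Delta f)(a,b)=f(a,b)+f(a,0)+f(0,b)+f(0,0)$.

**Lemma 2.**

*(a) $\Delta f$ is reduced for every $f$.*

*(b) If $f$ is reduced, then $\Delta f=f$.*

*(c) Given an enumeration of $S$, the map $\Delta$ factors through a set.*

*Proof.* (a) Let $T$ be proper, and consider the pointed map
$$L:K_N^{\mathcal P(S)}\to_*K_N,\qquad L(b)=\sum_{U\subseteq S}b_{T\cap U}.$$
We claim that $L=0$. By Lemma 1(a), it suffices to prove this merely, so we may enumerate $S$ and pick $s\notin T$. For $s\notin U$, the terms indexed by $U$ and $U\cup\{s\}$ are equal. The terms therefore cancel in pairs, proving the claim. Taking $b_U=f(a|_U)$ gives $(\Delta f)(a|_T)=L(b)=0$.

(b) For $c:K_N$, let $c_U$ be $c$ if $U=S$ and $0$ otherwise. The pointed map $c\mapsto\sum_Uc_U$ is merely the identity, so it is the identity by Lemma 1(a). Take $c=f(a)$. Since $f$ is reduced, $f(a|_U)=c_U$ for every $U$. Hence $(\Delta f)(a)=f(a)$.

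(c) Let $S=\{1,\dots,k\}$. Define $F_0=M_0=K_N$ and
$$F_j=(K_{n_j}\to F_{j-1}),\qquad M_j=(K_{n_j}\to_*M_{j-1}),$$
pointed by the constant maps. Currying identifies $F$ with $F_k$. By (K3) and induction, $M_j$ is an $(N-n_1-\dots-n_j)$-type. So $M_k$ is a set.

Let $\iota_j:M_j\to F_j$ forget all pointing paths. Using pointwise addition in the $F_j$, define pointed maps $r_j:F_j\to_*M_j$ by
$$r_0=\mathrm{id},\qquad r_j(f)(x)=r_{j-1}\big(f(x)+f(0)\big).$$
The function $r_j(f)$ is pointed because $f(0)+f(0)=0$ and $r_{j-1}$ is pointed. To see that $r_j$ itself is pointed, note that $r_j(0)$ consists of a constant function with some value $c$ and a path from $c$ to the base point. By path induction, any such pair equals the base point of $M_j$.

Let $\Delta_j:F_j\to F_j$ be the inclusion–exclusion operator in the first $j$ variables, so $\Delta_0=\mathrm{id}$. Splitting its sum according to whether $j\in U$ gives
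$$(\Delta_jf)(x)=\Delta_{j-1}\big(f(x)+f(0)\big).$$
By induction $\Delta_j=\iota_j\circ r_j$. Thus $\Delta$ factors through $M_k$. ∎

Each enumeration $s_1,\dots,s_k$ of $S$ gives an *ordered product* $a\mapsto a_{s_1}\cdots a_{s_k}$ in $F$. Any two ordered products are equal, by the ring laws. An ordered product is reduced, since the first $s_i$ outside a proper subset contributes a factor $0$.

**Theorem 3.** *There is a reduced map $\mu_S:F$ that is merely an ordered product. Every reduced map that is merely an ordered product is equal to $\mu_S$.*

*Proof.* Let $C$ be the subtype of $F$ consisting of the maps that are merely equal to an ordered product. By Lemma 2(b), $\Delta$ fixes ordered products, so it maps $C$ to $C$. We claim that the type
$$\mathrm{Fix}=(f:C)\times(\Delta f=f)$$
is contractible.

This claim is a proposition, so we may enumerate $S$. Let $p$ be the resulting ordered product. By Lemma 2(c), write $\Delta=\iota\circ r$, where $r$ takes values in a set. Every $f:C$ is merely equal to $p$, so $r(f)=r(p)$, and hence $\Delta f=\Delta p=p$. Therefore
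$$\mathrm{Fix}\simeq(f:C)\times(p=f),$$
which is contractible. This proves the claim for every finite $S$.

Let $\mu_S$ be the map underlying the centre of $\mathrm{Fix}$. Since $\mu_S=\Delta\mu_S$, it is reduced by Lemma 2(a). Any reduced $f:C$ gives an element of $\mathrm{Fix}$ by Lemma 2(b), so $f=\mu_S$. ∎

In particular, if an enumeration of $S$ is given, then $\mu_S$ equals the ordered product.

**Corollary 4 (Fubini law).** *For finite types $X,Y$ and any family $a_{xy}:K_{n_{xy}}$,*
$$\mu_X\big(x\mapsto\mu_Y(y\mapsto a_{xy})\big)=\mu_{X\times Y}(a)=\mu_Y\big(y\mapsto\mu_X(x\mapsto a_{xy})\big).$$

*Proof.* Let $f(a)$ be the left-hand side. Enumerating $X$ and $Y$ shows that $f$ is merely an ordered product. By Theorem 3, it remains to show that $f$ is reduced.

Let $T\subseteq X\times Y$ be proper. Put $T_x=\{y\mid(x,y)\in T\}$ and $U=\{x\mid T_x=Y\}$. Then $U$ is a proper subset of $X$. We have $f(a|_T)=\mu_X(b)$, where $b_x=\mu_Y\big((y\mapsto a_{xy})|_{T_x}\big)$. Since $\mu_Y$ is reduced, $b_x=0$ for $x\notin U$, and so $b=b|_U$. Since $\mu_X$ is reduced, $\mu_X(b)=0$.

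The same argument applies to the right-hand side. ∎

## 4. The squares

For $t:K_1$, let $X_t$ be the path type $(t=0)$. The type $X_0$ has exactly two elements, $\mathrm{refl}$ and $\ell$. Since $K_1$ is connected, every $X_t$ is finite with two elements. For $a:K_m$, define
$$P_t(a)=\mu_{X_t}(x\mapsto a):K_{2m}.$$
For all $t,u:K_1$, we have
$$P_0(a)=a^2,\qquad P_t(0)=0,\qquad P_t(t)=0,\tag{1}$$
$$P_t(ab)=P_t(a)P_t(b),\qquad P_uP_t(a)=P_tP_u(a).\tag{2}$$

The first equation of (1) holds because $X_0$ is enumerated. The second is reducedness at $T=\varnothing$. For the third, each $x:X_t$ is itself a path $t=0$, so the families $x\mapsto t$ and $x\mapsto0$ are equal. The equations (2) are Corollary 4 for $X_t\times\{1,2\}$ and for $X_u\times X_t$.

The squares will be the coefficients of $P_t(a)$ as a polynomial in $t$. The next lemma, which makes sense of this, is the known Thom–Gysin computation of the cohomology of $K_1=\mathbb RP^\infty$ [LM, LW].

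**Lemma 5.**

*(a) The map $f\mapsto(t\mapsto t\,f(t))$ is an equivalence $(K_1\to K_n)\simeq(K_1\to_*K_{n+1})$. Hence, by (K5), if $t\,f(t)=t\,f'(t)$ for all $t$, then $f=f'$.*

*(b) Every $g:K_1\to K_n$ has an expansion $g(t)=\sum_{i=0}^nc_i\,t^{n-i}$ with $c_i:K_i$. Any two expansions of $g$ have equal coefficients.*

*Proof.* (a) Put $G(t)=(b:K_{n+1})\times\big((t=0)\to(b=0)\big)$. Let $\zeta_c:0\,c=0$ be the zero law, and define
$$\varphi_t:K_n\to G(t),\qquad\varphi_t(c)=\big(tc,\ p\mapsto\mathrm{ap}_{(-)c}(p)\cdot\zeta_c\big).$$
Since $X_0=\{\mathrm{refl},\ell\}$, the map $(b,w)\mapsto w(\mathrm{refl})^{-1}\cdot w(\ell)$ is an equivalence $G(0)\simeq\Omega K_{n+1}$. Its composite with $\varphi_0$ is $\sigma$, by (K2). So $\varphi_0$ is an equivalence, and by connectedness every $\varphi_t$ is one. Therefore
$$(K_1\to K_n)\simeq\prod_{t:K_1}G(t)\simeq(K_1\to_*K_{n+1}).$$
The last step uses path induction to identify $\prod_t\big((t=0)\to(g(t)=0)\big)$ with $g(0)=0$. The composite is the stated map.

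(b) Use induction on $n$. A map from the connected type $K_1$ to the set $K_0$ is constant. For $n>0$, the map $t\mapsto g(t)+g(0)$ is pointed, so (a) gives $g(t)=g(0)+t\,f(t)$ for some $f:K_1\to K_{n-1}$. In any expression $g(t)=c_n+t\,f(t)$, setting $t=0$ determines $c_n$, and then (a) determines $f$. Apply the induction hypothesis to $f$. ∎

For $a:K_m$, expand $P_t(a)=\sum_{i=0}^{2m}c_i(a)\,t^{2m-i}$. Since $P_t(0)=0$, each $c_i:K_m\to K_i$ is pointed. For $i<m$, the type $K_m\to_*K_i$ is a proposition by (K3), so $c_i=0$.

**Definition.** On $K_m$, put $\mathrm{Sq}^n=c_{m+n}$ for $0\le n\le m$, and $\mathrm{Sq}^n=0$ for $n>m$. Thus
$$P_t(a)=\sum_{n=0}^m\mathrm{Sq}^n(a)\,t^{m-n}.\tag{3}$$

## 5. Proof of Theorem A

**(I2)** holds by definition.

**(I3).** Set $t=0$ in (3) and use $P_0(a)=a^2$.

**(C).** Let $a:K_p$ and $b:K_q$. For $n\le p+q$, expand $P_t(ab)=P_t(a)P_t(b)$ by (3) and compare the coefficients of $t^{p+q-n}$. For $n>p+q$, both sides of (C) vanish by (I2).

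**Degree one.** For $x:K_1$, equation (3) reads $P_t(x)=\mathrm{Sq}^0(x)\,t+x^2$. Since $P_t(t)=0$, we get $t\,\mathrm{Sq}^0(t)=t\,t$ for all $t$. By Lemma 5(a), we can cancel $t$. Hence
$$\mathrm{Sq}^0(x)=x\quad\text{and}\quad P_t(x)=x(x+t)\qquad\text{for }x:K_1.\tag{4}$$

**(Ω).** Fix $a:K_m$. By (C), (I2), (I3) and (4), for $t:K_1$ we have
$$\mathrm{Sq}^n(ta)=t\,h(t),\qquad\text{where }h(t)=\mathrm{Sq}^n(a)+t\,\mathrm{Sq}^{n-1}(a).$$
The last term is omitted if $n=0$. Regard both sides as pointed maps of $t$, apply $\Omega$, and evaluate at $\ell$. By (K2), the left side gives $\Omega(\mathrm{Sq}^n)(\sigma a)$.

The right side is the restriction of $(t,u)\mapsto t\,h(u)$ to the diagonal. In $\Omega(K_1\times K_1)$ we have $(\ell,\ell)=(\ell,\mathrm{refl})\cdot(\mathrm{refl},\ell)$. So the right side gives
$$\Omega\big(t\mapsto t\,h(0)\big)(\ell)\cdot\Omega\big(u\mapsto0\,h(u)\big)(\ell)=\sigma(h(0))\cdot\mathrm{refl}=\sigma(\mathrm{Sq}^na).$$
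This proves (Ω) for the underlying functions. By (K5), it holds for the pointed maps.

**(I1).** By (Ω), the $m$-fold looping of $\mathrm{Sq}^0:K_m\to_*K_m$ is identified with $\mathrm{Sq}^0:K_0\to_*K_0$. By (I3), this is squaring on $\mathbb Z/2$, which is the identity. Now apply (K4).

**(A).** A looped map preserves path composition. So (Ω) and (K1) show that every $\mathrm{Sq}^n$ is additive, and by (3) every $P_u$ is additive. Fix $a:K_m$, and apply $P_u$ to (3). Using additivity, (2), (3) and (4), we obtain
$$P_uP_t(a)=\sum_{j=0}^m\sum_{i=0}^{m+j}\mathrm{Sq}^i\mathrm{Sq}^j(a)\;u^{m+j-i}\,t^{m-j}(t+u)^{m-j}.\tag{5}$$
By (2), this is unchanged when $t$ and $u$ are exchanged. Applying Lemma 5(b) once in each variable, we may compare the coefficients of each monomial in (5) and in its exchanged form.

Let $n<2k$, put $d=n+k$, and write $x_j=\mathrm{Sq}^{d-j}\mathrm{Sq}^j(a)$ for $0\le j\le d$. The $(i,j)$ term of (5) is homogeneous of degree $3m-i-j$ in $t,u$. So the part of degree $3m-d$ involves exactly the $x_j$ with $j$ in
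$$J=\{\,0\le j\le d\mid j\le m\text{ and }d-j\le m+j\,\}.$$
The other $x_j$ vanish by (I2).

Let $z$ be a formal variable, and write $[z^e]\,q$ for the coefficient of $z^e$ in a power series $q$ over $\mathbb Z/2$. This coefficient is $0$ when $e<0$. Comparing the coefficients of $t^e$ in the parts of degree $3m-d$ gives
$$\sum_{j\in J}\lambda\big(z^{m-j}(1+z)^{m-j}\big)\,x_j=\sum_{j\in J}\lambda\big(z^{m+2j-d}(1+z)^{m-j}\big)\,x_j\tag{6}$$
for each functional $\lambda=[z^e]$. Only finitely many powers of $z$ occur in (6). By taking finite sums, (6) therefore holds for every linear map $\lambda:(\mathbb Z/2)[z]\to\mathbb Z/2$. Choose
$$\lambda(q)=[z^{m-k}]\big((1+z)^{k-m-1}q\big).$$
After we restore the vanishing terms with $j\notin J$, equation (6) becomes
$$\sum_{j=0}^d\Big([z^{j-k}](1+z)^{k-j-1}\Big)x_j=\sum_{j=0}^d\Big([z^{n-2j}](1+z)^{k-j-1}\Big)x_j.$$

On the left, the coefficient is $0$ for $j<k$. For $j=k+r$, it is
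$$[z^r](1+z)^{-r-1}=\binom{2r}{r}\bmod2.$$
This is $1$ for $r=0$. It is $0$ for $r>0$, because then $\binom{2r}{r}=2\binom{2r-1}{r}$. So the left side is $x_k=\mathrm{Sq}^n\mathrm{Sq}^k(a)$.

On the right, the coefficient vanishes unless $2j\le n$. In that case $j<k$, and the coefficient is the ordinary binomial coefficient $\binom{k-j-1}{n-2j}$. This proves (A) at every $a:K_m$, and by (K5) it holds as an equation of pointed maps. Theorem A is proved. ∎

**Remark (these are the squares of [LW]).** For a two-element type $X$, the unordered cup product of [LW, §II] is merely the ordered product. By its definition, it comes with vanishing paths at the zero family and at families with a specified zero coordinate. A proper subset of $X$ is either empty or omits a unique element, so that product is reduced. By Theorem 3, it equals $\mu_X$. Under the equivalence $t\mapsto X_t$ between $K_1$ and the type of two-element types, (3) is then their defining equation for the squares.
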